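\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\OO}{\mathcal{O}}

\title{Covering Small Multicuts with Two Copies of the Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the multicut sparsification theorem of Lokshtanov,
Panolan, Saurabh, Sharma and Zehavi [ACM Transactions on Algorithms, 2020]. The
theorem provides, in polynomial time, an induced subgraph that has the same
minimal multicuts of size at most $k$ as the input and has no large
$(k+2)$-connected set. Our proof turns all the terminal pairs into a single
source--sink cut problem on two copies of the graph, and it uses no outside
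result other than textbook network flow. It also lowers the bound on the size of
a $(k+2)$-connected set from $\OO(64^k k^2)$ to $4^{k+1}+k+1$, and it bounds the
degeneracy of the output directly.
\end{abstract}

\section{Introduction}

We give a short, self-contained proof that a graph can be made sparse without
changing its small minimal multicuts. Here, for a graph $G$ and a set $T$ of
pairs of vertices, called \emph{terminal pairs}, a \emph{multicut} of $T$ in $G$
is a set $S\subseteq V(G)$ that meets every $s$-$t$ path for every
$\{s,t\}\in T$. As in~\cite{LPSSZ}, it may contain terminals. It is
\emph{minimal} if none of its proper subsets is a multicut. A set
$X\subseteq V(G)$ is \emph{$c$-connected} if any two of its vertices are joined
by $c$ internally vertex disjoint paths in $G$. A graph is
\emph{$c$-degenerate} if each of its non-empty induced subgraphs has a vertex of
degree at most $c$. The precise statement is as follows.

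\begin{theorem}\label{thm:main}
Let $G$ be a graph, $T$ a set of terminal pairs and $k\ge 0$ an integer, and put
$d=4^{k+1}+k+1$. In deterministic polynomial time one can compute an induced
subgraph $G^\star$ of $G$ and a set $T^\star\subseteq T$ such that
\begin{enumerate}\setlength\itemsep{-.5mm}
\item a set $S\subseteq V(G)$ with $|S|\le k$ is a minimal multicut of $T$ in
$G$ exactly when it lies in $V(G^\star)$ and is a minimal multicut of $T^\star$
in $G^\star$,
\item every $(k+2)$-connected set in $G^\star$ has at most $d$ vertices, and
\item $G^\star$ is $(d-1)$-degenerate.
\end{enumerate}
\end{theorem}

The first two items, with $\OO(64^k k^2)$ in place of $d$, are Theorem~1 of
Lokshtanov, Panolan, Saurabh, Sharma and Zehavi~\cite{LPSSZ}. Their motivation
was \textsc{Stable Multicut}, which asks for a multicut of size at most $k$ that
is an independent set. Marx et al.~\cite{MOR} had asked whether this problem is
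fixed-parameter tractable in $k$ alone. Lokshtanov et al.\ showed that it is, by
deducing from the second item that $G^\star$ has bounded degeneracy and then
solving the problem on such graphs.

The proof in~\cite{LPSSZ} is the only earlier one that we know. It finds a large
highly connected set $W$ by applying an algorithmic version of Mader's
theorem~\cite{Mader} to an auxiliary graph. To find a deletable vertex in $W$,
it passes to the digraph pair cuts of Kratsch and Wahlstr\"om~\cite{KW}, gives
all terminals degree one, and distinguishes two cases. While the flow from the
terminals to $W$ is large, an argument with important separators~\cite{Marx,CLL}
identifies a terminal pair that can be discarded. Once the flow is small, a
second such argument is applied to each vertex of a minimum separator.

From that proof we keep the plan of deleting one \emph{irrelevant} vertex at a
time, that is, a vertex lying in no minimal multicut of size at most $k+1$. We
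also keep the observation that a small multicut separates one terminal of each
pair from $W$. We do not need the case distinction, the modification and
discarding of terminal pairs, important separators, or Mader's theorem.

\subsection{Proof sketch for Theorem~\ref{thm:main}}

\noindent{\bf One Source Set and One Sink Set.}
In a digraph, at most $2^{p-1}$ vertices of a set $B$ occur in minimal
$A$-$B$-separators of size at most $p$. This fact is known. It is essentially
the in-degree bound of Baswana et al.~\cite{BCR} for fault tolerant reachability,
which they prove with farthest minimum cuts (see also~\cite{HSW}). The weaker
bound $p4^p$ follows from important separators~\cite{LPSSZ,LMSZ}. We prove the
fact directly: spread $2^{p-1}$ paths from $A$ to $B$ as evenly as possible, and
mark their last vertices. One rerouting step shows that no vertex is missed.
Evenness is measured by a cost exponential in the load, a standard device in
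routing.

\smallskip
\noindent{\bf Two Copies of the Graph.}
The difficulty in Theorem~\ref{thm:main} is that the number of terminal pairs is
unbounded. Take two copies of $G$ and, for each pair $\{s,t\}$, add an arc from
$s$ in the first copy to $t$ in the second. If a multicut $S$ leaves
$W\setminus S$ in one component, then the two copies of $S$ together separate
the first copy of $W$ from the second. Thus the fact above handles all the pairs
at once. This is the main simplification. The construction resembles the
implication digraph of a 2-CNF formula~\cite{APT}, and the use of two copies of
a gammoid to represent pairs in~\cite{KW}.

\smallskip
\noindent{\bf No Search for a Connected Set.}
We never compute a $(k+2)$-connected set. For each vertex $u$ we run the marking
procedure on the vertices that are well connected to $u$, and $u$ \emph{rejects}
those left unmarked. A rejection is correct for every small minimal multicut
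that avoids $u$, so a vertex rejected $k+2$ times is irrelevant. When there is
no such vertex, counting rejections gives both sparsity bounds.

\smallskip
\noindent{\bf Guide to the paper.}
Section~\ref{sec:prelims} fixes notation. Sections~\ref{sec:paths},
\ref{sec:copies} and~\ref{sec:main} carry out the three steps in this order.
Section~\ref{sec:barrier} shows that $d$ has to be exponential in $k$.

\section{Preliminaries}\label{sec:prelims}

\paragraph*{Graphs and Separators}
Paths do not repeat vertices and may consist of a single vertex. In a digraph,
paths and walks are directed. Every walk contains a path with the same ends. For
a digraph $D$ and $A,B\subseteq V(D)$, an \emph{$A$-$B$-separator} is a set
$Z\subseteq V(D)$ that meets every path from $A$ to $B$. It may intersect
$A\cup B$. Minimality always refers to inclusion. Reversing all arcs of $D$
gives the digraph $\overleftarrow{D}$, whose $B$-$A$-separators are the
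$A$-$B$-separators of $D$.

\paragraph*{Flows}
The following textbook facts are the only results that we use without proof.

\begin{proposition}[see \cite{AMO}]\label{prop:flow}
\textup{(a)} The maximum number of internally vertex disjoint paths between two
vertices of a graph can be computed in polynomial time.
\textup{(b)} Suppose that a network with non-negative integer capacities and
costs has a flow of integer value $N$. Then an integral flow of value $N$ and
minimum cost, and a decomposition of it into $N$ source--sink paths and some
cycles, can be computed in time polynomial in $N$ and the binary encoding length
of the network.
\end{proposition}

\section{Tool I: Evenly Spread Paths}\label{sec:paths}

In this section we treat separators between two fixed sets.

\begin{lemma}\label{lem:paths}
Given a digraph $D$, sets $A,B\subseteq V(D)$ and an integer $p\ge1$, one can
compute, in time polynomial in $|V(D)|$ and $2^p$, a set $M\subseteq B$ with
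$|M|\le 2^{p-1}$ such that $Z\cap B\subseteq M$ for every minimal
$A$-$B$-separator $Z$ of size at most $p$.
\end{lemma}

\begin{proof}
Delete all arcs whose tail is in $B$, and add a new vertex $a$ with an arc to
each vertex of $A$. Let $n$ be the resulting number of vertices, and call a path
from $a$ to $B$ a \emph{route}. A route meets $B$ only in its last vertex, and a
set of original vertices is an $A$-$B$-separator if and only if it meets every
route. If there is no route, return $M=\emptyset$. Otherwise let $N=2^{p-1}$ and
choose routes $P_1,\dots,P_N$, not necessarily distinct, that minimize
\[
  \Phi=\sum_{v} n^{\ell(v)},
\]
where the \emph{load} $\ell(v)$ of a vertex $v$ is the number of indices $i$
with $v\in V(P_i)$. Return the set $M$ of their last vertices. For a vertex set
$Y$ we write $\ell(Y)=\sum_{v\in Y}\ell(v)$.

\smallskip
\noindent\emph{Correctness.}
Let $Z$ be a minimal $A$-$B$-separator with $|Z|\le p$, and suppose that some
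$b\in Z\cap B$ is not in $M$. Then $\ell(b)=0$. By the minimality of $Z$, there
is a route $Q$ that ends in $b$ and contains no other vertex of $Z$.

Choose a maximal set $Y\subseteq Z\setminus\{b\}$ with $\ell(Y)<2^{|Y|}$. One
exists, since the empty set satisfies the inequality. Put $h=2^{|Y|}$, so that
$\ell(Y)<h\le N$. By maximality,
\begin{equation}\label{eq:gap}
  \ell(z)\ \ge\ 2h-\ell(Y)\ >\ h
  \qquad\text{for all } z\in Z\setminus(Y\cup\{b\}).
\end{equation}
Let $x$ be the last vertex of $Q$ with $\ell(x)\ge h$. It exists because
$\ell(a)=N$, and $x\ne b$ because $\ell(b)=0$. Since $\ell(x)>\ell(Y\cup\{b\})$,
some $P_i$ contains $x$ and avoids $Y\cup\{b\}$. The walk that follows $Q$ up to
$x$ and then $P_i$ must meet $Z$, and its part in $Q$ does not. Hence $P_i$
contains a vertex $z\in Z$ after $x$, and $\ell(z)>h$ by~\eqref{eq:gap}.

Now replace $P_i$ by a route contained in the walk that follows $P_i$ up to $x$
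and then $Q$. This walk avoids $z$, so the load of $z$ drops, and its term in
$\Phi$ decreases by at least $n^{h+1}-n^h$. Any vertex whose load rises lies on
$Q$ after $x$, so its load rises by one to at most $h$. There are fewer than $n$
such vertices, and so their terms increase by less than
$n(n^h-n^{h-1})=n^{h+1}-n^h$ in total. Thus $\Phi$ decreases, a contradiction.

\smallskip
\noindent\emph{Running time.}
Minimizing $\Phi$ is a minimum cost flow problem. Split each vertex $v$ into
$v^-$ and $v^+$, with $N$ parallel arcs from $v^-$ to $v^+$ of capacity $1$ and
costs $n^j-n^{j-1}$ for $j=1,\dots,N$. Replace each arc $uv$ by $u^+v^-$, and
add an arc from $v^+$ to a new sink for each $v\in B$. These arcs have capacity
$N$ and cost $0$. The source is $a^-$. By using the cheapest parallel arcs, any
$N$ routes give a flow of value $N$ and cost $\Phi-n$. Conversely, the paths of
an integral flow of value $N$ give $N$ routes for which $\Phi-n$ is at most the
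cost of the flow. The costs have $\OO(N\log n)$ bits, so
Proposition~\ref{prop:flow}(b) finds optimal routes in the stated time.
\end{proof}

\section{Tool II: Two Copies of the Graph}\label{sec:copies}

In this section we pass from separators to multicuts. We say that
$S\subseteq V(G)$ \emph{keeps $W\subseteq V(G)$ together} if any two vertices of
$W\setminus S$ are connected in $G-S$.

\begin{lemma}\label{lem:copies}
Given a graph $G$, terminal pairs $T$, a set $W\subseteq V(G)$ and an integer
$q\ge1$, one can compute, in time polynomial in $|V(G)|$ and $4^q$, a set
$M\subseteq W$ with $|M|\le 4^q$ such that $S\cap W\subseteq M$ for every minimal
multicut $S$ of size at most $q$ that keeps $W$ together.
\end{lemma}

\begin{proof}
Take two disjoint copies of $G$, with every edge replaced by two opposite arcs.
Superscripts $1$ and $2$ denote the copies of a vertex or of a vertex set. For
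each $\{s,t\}\in T$, written in an arbitrary fixed order, add the arc $s^1t^2$.
Call this digraph $D$. Apply Lemma~\ref{lem:paths} with $p=2q$ to $(D,W^1,W^2)$
and to $(\overleftarrow{D},W^2,W^1)$. Let $M$ consist of the vertices of $W$ that
have a copy in one of the two outputs. Then $|M|\le 2\cdot2^{2q-1}=4^q$.

Let $S$ be as in the statement. A path from $W^1$ to $W^2$ uses exactly one arc
$s^1t^2$ with $\{s,t\}\in T$. If it avoided $S^1\cup S^2$, then in $G-S$ both
$s$ and $t$ would be connected to $W\setminus S$, and hence to each other. As
$S$ is a multicut, it follows that $S^1\cup S^2$ is a $W^1$-$W^2$-separator. Let
$Z\subseteq S^1\cup S^2$ be a minimal one, and note that $|Z|\le 2q$.

Let $v\in S\cap W$. By the minimality of $S$, there are a pair $\{s,t\}\in T$
and an $s$-$t$ path $P$ whose only vertex in $S$ is $v$. Go from $v^1$ to $s^1$
along the first copy of $P$, take the arc $s^1t^2$, and go from $t^2$ to $v^2$
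along the second copy of $P$. This is a path from $W^1$ to $W^2$ that meets
$S^1\cup S^2$ only in $v^1$ and $v^2$. So $Z$ contains $v^1$ or $v^2$, and in
either case $v\in M$.
\end{proof}

\section{Application: Multicut Sparsification}\label{sec:main}

In this section we prove Theorem~\ref{thm:main}. Recall that a vertex is
\emph{irrelevant} if it lies in no minimal multicut of $T$ in $G$ of size at most
$k+1$. The next lemma is the deletion step of~\cite{LPSSZ}, and we include its
proof.

\begin{lemma}\label{lem:delete}
Let $v$ be irrelevant, and let $T'$ consist of the pairs in $T$ that do not
contain $v$. Then $(G,T)$ and $(G-v,T')$ have the same minimal multicuts of size
at most $k$.
\end{lemma}

\begin{proof}
In neither instance does such a multicut contain $v$. Let
$S\subseteq V(G)\setminus\{v\}$ with $|S|\le k$. Then $S$ is a multicut of $T'$
in $G-v$ if and only if $S\cup\{v\}$ is a multicut of $T$ in $G$. This holds if
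and only if $S$ is a multicut of $T$ in $G$, because a minimal multicut
contained in $S\cup\{v\}$ avoids $v$. The same equivalence holds for all subsets
of $S$, so it preserves minimality.
\end{proof}

For $u\in V(G)$, let $W_u$ consist of $u$, its neighbors, and all vertices joined
to $u$ by $k+2$ internally vertex disjoint paths. Let $M_u$ be the set given by
Lemma~\ref{lem:copies} for $W=W_u$ and $q=k+1$. We say that $u$ \emph{rejects}
the vertices of $W_u\setminus M_u$.

\begin{lemma}\label{lem:reject}
A vertex that is rejected by at least $k+2$ vertices is irrelevant.
\end{lemma}

\begin{proof}
Suppose that such a vertex $v$ lies in a minimal multicut $S$ with $|S|\le k+1$.
Then some $u\notin S$ rejects $v$. Every vertex of $W_u\setminus S$ is connected
to $u$ in $G-S$, so $S$ keeps $W_u$ together. Lemma~\ref{lem:copies} gives
$v\in S\cap W_u\subseteq M_u$, a contradiction.
\end{proof}

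\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n$ be the number of vertices of the input graph. If $n\le d$, return
$(G,T)$, which has all three properties. Otherwise compute all the sets $W_u$ and
$M_u$. If some vertex is rejected by at least $k+2$ vertices, delete it together
with the terminal pairs that contain it, recompute the sets, and repeat. When
there is no such vertex, return the current instance as $(G^\star,T^\star)$.

There are at most $n$ deletions and $4^{k+1}<n$. Hence, by
Proposition~\ref{prop:flow}(a) and Lemma~\ref{lem:copies}, the running time is
bounded by a polynomial that does not depend on $k$. The first item follows from
Lemmas~\ref{lem:delete} and~\ref{lem:reject}.

For the other two items, consider the sets $W_u$ and $M_u$ of the final instance,
and let $X\subseteq V(G^\star)$ be non-empty. If $v\in W_u$, then $v\in M_u$ or
$u$ rejects $v$. Each $v\in X$ is rejected at most $k+1$ times, so
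\[
  \sum_{u\in X}|W_u\cap X|\ \le\ \sum_{u\in X}|M_u|+(k+1)|X|\ \le\ d\,|X|.
\]
Thus some $u\in X$ satisfies $|W_u\cap X|\le d$. If $X$ is $(k+2)$-connected in
$G^\star$, then $X\subseteq W_u$, and so $|X|\le d$. This proves the second item.
For arbitrary $X$, the vertex $u$ has at most $d-1$ neighbors in $X$, which
proves the third.
\end{proof}

\subsection{A Barrier}\label{sec:barrier}

The bound in the second item cannot be made smaller than $2^{k-1}$ when $k\ge4$.
To see this we adapt the binary tree example from fault tolerant
reachability~\cite{BCR}. Take a complete binary tree with root $s$ and $2^{k-1}$
leaves. Make the leaves a clique, add a vertex $t$ adjacent to all of them, and
let $T=\{\{s,t\}\}$. For a leaf $v$, let $S_v$ be the set of vertices outside the
tree path from $s$ to the parent of $v$ that have a neighbor on this path. Then
$S_v$ is a multicut of size $k$ that contains $v$. It is minimal, because each of
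its vertices is the only vertex of $S_v$ on some tree path from $s$ to a leaf. So
an induced subgraph satisfying the first item contains all $2^{k-1}\ge k+3$
leaves, and they form a $(k+2)$-connected set.

\section{Conclusion}

We derived the multicut sparsification theorem of~\cite{LPSSZ} from a rerouting
argument, a construction on two copies of the graph, and a double count. Two
questions arise from the proof.
\begin{enumerate}\setlength\itemsep{-.5mm}
\item The base $4$ comes from taking two copies of the multicut, while
Section~\ref{sec:barrier} only forces base $2$. Does Theorem~\ref{thm:main} hold
with $d=\OO(2^k)$?
\item The algorithm recomputes all marks after each deletion. Can many vertices
be deleted at once, so that the running time is linear for every fixed $k$?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AMO}
{\sc R.~K. Ahuja, T.~L. Magnanti, and J.~B. Orlin}, {\em Network Flows: Theory,
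Algorithms, and Applications}, Prentice Hall, 1993.

\bibitem{APT}
{\sc B.~Aspvall, M.~F. Plass, and R.~E. Tarjan}, {\em A linear-time algorithm for
testing the truth of certain quantified Boolean formulas}, Inf. Process. Lett., 8
(1979), pp.~121--123.

\bibitem{BCR}
{\sc S.~Baswana, K.~Choudhary, and L.~Roditty}, {\em Fault-tolerant subgraph for
single-source reachability: general and optimal}, SIAM J. Comput., 47 (2018),
pp.~80--95.

\bibitem{CLL}
{\sc J.~Chen, Y.~Liu, and S.~Lu}, {\em An improved parameterized algorithm for
the minimum node multiway cut problem}, Algorithmica, 55 (2009), pp.~1--13.

\bibitem{HSW}
{\sc G.~Hoppenworth, T.~Saranurak, and B.~Wang}, {\em Near-optimal fault-tolerant
strong connectivity preservers}, arXiv:2510.02562, 2025.

\bibitem{KW}
{\sc S.~Kratsch and M.~Wahlstr\"om}, {\em Representative sets and irrelevant
vertices: new tools for kernelization}, in FOCS, 2012, pp.~450--459.

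\bibitem{LMSZ}
{\sc D.~Lokshtanov, P.~Misra, S.~Saurabh, and M.~Zehavi}, {\em A brief note on
single source fault tolerant reachability}, arXiv:1904.08150, 2019.

\bibitem{LPSSZ}
{\sc D.~Lokshtanov, F.~Panolan, S.~Saurabh, R.~Sharma, and M.~Zehavi},
{\em Covering small independent sets and separators with applications to
parameterized algorithms}, ACM Trans. Algorithms, 16 (2020). Our numbering,
constants and description of the proof refer to arXiv:1705.01414.

\bibitem{Mader}
{\sc W.~Mader}, {\em Existenz $n$-fach zusammenh\"angender Teilgraphen in Graphen
gen\"ugend gro{\ss}er Kantendichte}, Abh. Math. Sem. Univ. Hamburg, 37 (1972),
pp.~86--97.

\bibitem{Marx}
{\sc D.~Marx}, {\em Parameterized graph separation problems}, Theor. Comput.
Sci., 351 (2006), pp.~394--406.

\bibitem{MOR}
{\sc D.~Marx, B.~O'Sullivan, and I.~Razgon}, {\em Finding small separators in
linear time via treewidth reduction}, ACM Trans. Algorithms, 9 (2013),
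Article~30.

\end{thebibliography}

\end{document}
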